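\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[Differentiability passes to blow-ups]{Differentiability passes to blow-ups:\\ a proof by step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schioppa proved that at almost every point of a Lipschitz differentiability space all blow-ups are again differentiability spaces. We give a short proof that uses neither Weaver derivations nor Alberti representations. If differentiability fails on a blow-up, then so does Keith's Lip-lip inequality, and a Vitali covering turns the offending function into a step function. Such step functions can be carried back to the original space, where their sums contradict differentiability.
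\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background}
Cheeger \cite{Che} extended Rademacher's theorem to doubling metric measure spaces with a Poincar\'e inequality. The spaces in which his conclusion holds are now called (Lipschitz) differentiability spaces. Keith \cite{Kei} showed that the Poincar\'e inequality can be replaced by a comparison $\Lip f\le\kappa\lip f$ between the upper and lower pointwise Lipschitz constants. Necessary conditions came later. Bate and Speight \cite{BS} showed that the measure of a differentiability space is pointwise doubling. Bate \cite{Bat} proved a converse to Keith's theorem by decomposing the measure along curve fragments (Alberti representations). Schioppa \cite{SchDer} related these decompositions to Weaver derivations and obtained $\Lip f=\lip f$ almost everywhere; see also \cite{CKS}, and \cite{BES} for a newer treatment of the theory of fragments.

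Building on that theory, Schioppa \cite{SchBlow} proved that blow-ups of a differentiability space at almost every point are differentiability spaces. We know of no other proof in this generality. There is a different route, through Poincar\'e-type inequalities, if one assumes differentiability of Lipschitz maps into all Banach spaces with the Radon--Nikodym property; it is due to Bate and Li \cite{BL} and was developed further by Eriksson-Bique \cite{EB}. That assumption is strictly stronger \cite{SchEx,BW}.

\subsection*{Results}
We give an elementary proof of Schioppa's theorem, stated below as Theorem~\ref{thm:main}. The original space is not assumed to be doubling.

The overall plan is the one in \cite{SchBlow}: find a badly behaved function on a blow-up, lift it to ``tiles'' in the original space, and glue the tiles by a covering argument. (For a recent use of such tiles see \cite{CES}.) The difficulty is that bad behaviour is infinitesimal, whereas Gromov--Hausdorff convergence sees only definite scales. In \cite{SchBlow} this is overcome by two results of \cite{SchDer}. The first provides a function whose Weaver differential is much smaller than $\Lip f$. The second approximates it by functions with small local Lipschitz constants.

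Our observation is that a function with $\lip f$ much smaller than $\Lip f$ can be flattened by hand. If $f$ varies by at most $\delta r$ on a ball of radius $r$, we may replace it by a constant on the concentric ball of radius $(1-\delta)r$. Doing so on disjoint balls keeps the Lipschitz constant bounded independently of $\delta$, and the shells that are given up can be chosen to have small measure. If the balls are small enough, the large difference quotients of $f$ survive. The result is a step function with finitely many separated plateaus, and such a function lifts immediately.

The rest of the argument shortens as well.
\begin{itemize}
\item The same flattening on one larger ball cuts the function off. This replaces the truncation argument and Christ's cubes.
\item A tile may occupy a small fraction of the ball around the point of blow-up, with no uniformity in that fraction. Hence we do not need Preiss' principle that shifted and rescaled blow-ups are blow-ups.
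\item Our tiles are locally constant on most of their domain, so sums of tiles are easy to estimate. We prove the resulting criterion for non-differentiability directly from the definition of a chart.
\end{itemize}
The idea behind the last item, adding functions that live on well separated scales to get too many independent functions, comes from \cite{BS}, \cite[Sec.~4]{Bat} and \cite[Sec.~5.3]{SchDer}.

For a doubling space, which is the setting of \cite{SchBlow}, the only result beyond textbook material that we use is Keith's sufficient condition of 2004. Its converse is not used. In the general case we also quote \cite{BS}, only to see that blow-ups are doubling. We do not revisit the application to $p$-weak gradients given in \cite{SchBlow}.

\subsection*{Organization}
Section~\ref{sec:back} contains the definitions, the quoted results and two standard lemmas. In Section~\ref{sec:tiles} we show that, in a differentiability space, the points with arbitrarily good tiles nearby form a null set. In Section~\ref{sec:main} we build tiles from a blow-up that is not a differentiability space.

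\subsection*{Notational conventions}
A metric measure space $(X,\mu)$ is a complete separable metric space with a nonzero Borel measure that is finite on bounded sets. For arbitrary sets, $\mu$ denotes outer measure. Open and closed balls are written $B(x,r)$ and $\bar B(x,r)$. The space is \textbf{doubling} with constant $C$ if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x$ and $r$. We write $\lambda X$ for $X$ with its metric multiplied by $\lambda$. We use freely the $5r$-covering lemma, the Lebesgue density theorem for doubling measures, and McShane's extension theorem; see \cite{Hei}.

\section{Background material}\label{sec:back}

\subsection{Differentiability spaces}
For a Lipschitz function $f:X\to\R$, let $\Lip f(x)$ and $\lip f(x)$ be the upper and lower limits, as $r\to0$, of
\[
\frac1r\sup_{z\in B(x,r)}|f(z)-f(x)|.
\]
Both are Borel functions. At non-isolated points, $\Lip f(x)$ is the upper limit of $|f(z)-f(x)|/d(z,x)$ as $z\to x$.

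\begin{defn}[Differentiability space]
A \textbf{chart} of dimension $N\ge0$ is a Borel set $V\subset X$ together with a Lipschitz map $\varphi:X\to\R^N$ with the following property. For every Lipschitz $f:X\to\R$ and almost every $x\in V$ there is a unique $Df(x)\in\R^N$ such that
\[
f(z)-f(x)=Df(x)\cdot(\varphi(z)-\varphi(x))+o(d(z,x))\qquad(z\to x).
\]
We call $(X,\mu)$ a \textbf{differentiability space} if countably many charts cover almost all of $X$.
\end{defn}

\begin{thm}[Quoted results]\label{thm:quoted}
\leavevmode
\begin{description}
\item[(Keith)] \cite[Thm.~2.3.1]{Kei}; see also \cite{KM}. Let $(Y,\nu)$ be doubling. Suppose there is $\kappa<\infty$ such that every Lipschitz $f:Y\to\R$ satisfies $\Lip f\le\kappa\lip f$ almost everywhere. Then $(Y,\nu)$ is a differentiability space.
\item[(Bate--Speight)] \cite[Thm.~2.4, Cor.~2.6]{BS}. Let $(X,\mu)$ be a differentiability space. Then almost every point lies in one of the sets
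\[
D_m=\{x:\mu(B(x,2r))\le m\,\mu(B(x,r))\text{ for all }r<1/m\},\qquad m\in\mathbb N.
\]
Moreover, porous sets are null. That is, for every $D\subset X$ and almost every $x\in D$, one has $\dist(z,D)=o(d(z,x))$ as $z\to x$.
\end{description}
\end{thm}

\subsection{Blow-ups}

\begin{defn}[Blow-up]\label{def:blow}
A pointed metric measure space $(Y,\nu,q)$ is a \textbf{blow-up} of $(X,\mu)$ at $x$ if there are $\lambda_n\to\infty$, $\theta_n>0$, and isometric embeddings of $Y$ and of the spaces $X_n=\lambda_nX$ into one metric space $Z$, such that:
\begin{description}
\item[(B1)] the copies $x_n\in X_n$ of $x$ converge to $q$, and every point of $Y$ is the limit of a sequence of points $y_n\in X_n$;
\item[(B2)] the measures $\mu_n=\theta_n\mu$ on $X_n$ converge to $\nu$ when tested against bounded continuous functions on $Z$ with bounded support.
\end{description}
\end{defn}

Every pointed measured Gromov--Hausdorff tangent, however normalized, is a blow-up in this sense. (When $X$ is doubling one can take $Z$ proper, and \textbf{(B2)} is the weak* convergence used in \cite{SchBlow}.) We use \textbf{(B2)} only through its standard consequence that, for bounded open $G\subset Z$ and bounded closed $S\subset Z$,
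\begin{equation}\label{eq:port}
\nu(G)\le\liminf_n\mu_n(G),\qquad\limsup_n\mu_n(S)\le\nu(S).
\end{equation}

The next lemma is known; compare \cite[Prop.~2.7]{CES}.

\begin{lem}\label{lem:doubling}
At almost every point of a differentiability space, every blow-up is doubling.
\end{lem}

\begin{proof}
By \textbf{(Bate--Speight)}, for almost every $x$ there is $m$ with $\dist(z,D_m)=o(d(z,x))$ as $z\to x$. (If $\mu$ is doubling, then simply $D_m=X$ for large $m$.) For a blow-up at such a point, the sequence $y_n\to y$ in \textbf{(B1)} can be chosen in $D_m$. By \eqref{eq:port}, for every $r>0$,
\begin{align*}
\nu(B(y,2r))&\le\liminf_n\mu_n(B(y_n,4r))\\
&\le m^3\limsup_n\mu_n(B(y_n,r/2))\le m^3\nu(B(y,r)).\qedhere
\end{align*}
\end{proof}

\subsection{Vitali coverings}
We need a form of the classical Vitali theorem in which the covering sets need not contain the points they are attached to.

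\begin{lem}\label{lem:vitali}
Let $U$ be a bounded open subset of a metric measure space $(X,\mu)$, let $A\subset U$, and let $\mathcal F$ be a family of closed sets. Suppose that for each $x\in A$ there is $c(x)>0$ such that, for arbitrarily small $r>0$, some $S\in\mathcal F$ satisfies
\[
S\subset\bar B(x,r),\qquad\mu(S)\ge c(x)\,\mu(\bar B(x,5r)).
\]
Then for every $\eps>0$ there are finitely many disjoint sets $S_i\in\mathcal F$, contained in $U$, with $\mu(A\setminus\bigcup_iS_i)<\eps$.
\end{lem}

\begin{proof}
Put $U_1=U$. Given the open set $U_k$, let $m_k$ be the supremum of the total measures of finite disjoint families of members of $\mathcal F$ contained in $U_k$. Obtain $U_{k+1}$ by removing such a family of total measure at least $m_k/2$. Since $\mu(U)<\infty$, we have $m_k\to0$. Put $U_\infty=\bigcap_kU_k$.

Fix $c>0$ and $k$, and cover $A_c=\{x\in A\cap U_\infty:c(x)\ge c\}$ by balls $\bar B(x,r)\subset U_k$ as in the hypothesis, with $x\in A_c$ and $r\le1$. The $5r$-covering lemma selects countably many disjoint balls $\bar B(x_i,r_i)$, with associated sets $S_i$, such that
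\[
\mu(A_c)\le\sum_i\mu(\bar B(x_i,5r_i))\le\frac1c\sum_i\mu(S_i)\le\frac{m_k}c.
\]
So every $A_c$ is null, and hence so is $A\cap U_\infty$. Therefore $\mu(A\cap U_k)\le\mu(U_k\setminus U_\infty)\to0$.
\end{proof}

\section{A local obstruction to differentiability}\label{sec:tiles}

The following is a variant of the tiles of \cite[Sec.~4]{SchBlow}, with local constancy in place of a small Weaver differential.

\begin{defn}[Tiles]\label{def:tile}
Let $\eps\in(0,1)$. An \textbf{$\eps$-tile} in $(X,\mu)$ is a triple $(S,G,g)$, where $S$ is closed and bounded, $G\subset S$ is open in $X$, and:
\begin{description}
\item[(T1)] $g:X\to\R$ is $5$-Lipschitz and vanishes outside $S$;
\item[(T2)] $\mu(G)>(1-\eps)\mu(S)$;
\item[(T3)] there is $\rho>0$ such that, for all $z\in G$, the ball $B(z,\rho)$ lies in $S$ and $g$ is constant on it;
\item[(T4)] for each $z\in G$ there is $w\in S$ with $|g(z)-g(w)|>d(z,w)$.
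\end{description}
A point $x$ is \textbf{bad} if for every $\eps\in(0,1)$ there is $c=c(x,\eps)>0$ such that, for arbitrarily small $r>0$, some $\eps$-tile satisfies
\begin{equation}\label{eq:bad}
S\subset\bar B(x,r),\qquad\mu(S)\ge c\,\mu(\bar B(x,5r)),\qquad\sup|g|\le r.
\end{equation}
\end{defn}

\begin{thm}\label{thm:null}
In a differentiability space the set of bad points is null.
\end{thm}

\begin{proof}
Suppose not. Then there are a chart $(V,\varphi)$ of some dimension $N$, an open ball $U_0$, and a set $A\subset V\cap U_0$ of bad points with $\alpha=\mu(A)>0$.

\smallskip\noindent\texttt{Step 1: Nested generations of tiles.}

We construct open sets $U_0\supset U_1\supset\cdots$, positive numbers $1=\rho_0\ge\rho_1\ge\cdots$, and $10$-Lipschitz functions $u_1,u_2,\dots$ on $X$ such that, for $k\ge1$:
\begin{description}
\item[(Gen1)] $u_k$ vanishes outside $U_{k-1}$, and $\sup|u_k|\le2^{-k}\rho_{k-1}$;
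\item[(Gen2)] for each $x\in U_k$, the function $u_k$ is constant on $B(x,\rho_k)$, and there is $w$ with $|u_k(x)-u_k(w)|>d(x,w)$;
\item[(Gen3)] $\mu((A\cap U_{k-1})\setminus U_k)\le2^{-k-1}\alpha$.
\end{description}
Given $U_{k-1}$ and $\rho_{k-1}$, choose $\eps$ with $\eps(1+\mu(U_0))\le2^{-k-1}\alpha$. By Lemma~\ref{lem:vitali} there are finitely many $\eps$-tiles $(S_i,G_i,g_i)$ with $\sup|g_i|\le2^{-k}\rho_{k-1}$, such that the $S_i$ are disjoint, lie in $U_{k-1}$, and cover $A\cap U_{k-1}$ up to measure $\eps$. Put
\[
u_k=\sum_ig_i,\qquad U_k=\bigcup_iG_i,
\]
and let $\rho_k$ be the least of $\rho_{k-1}$ and the radii given by \textbf{(T3)}. At each point at most one $g_i$ is nonzero, so $u_k$ is $10$-Lipschitz and \textbf{(Gen1)} holds. Since $u_k=g_i$ on $S_i$, \textbf{(Gen2)} follows from \textbf{(T3)} and \textbf{(T4)}. Finally $\sum_i\mu(S_i\setminus G_i)\le\eps\mu(U_0)$ by \textbf{(T2)}, which gives \textbf{(Gen3)}.

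By \textbf{(Gen3)}, the set $A'=A\cap\bigcap_kU_k$ satisfies $\mu(A')\ge\alpha/2$.

\smallskip\noindent\texttt{Step 2: Sums of generations are Lipschitz.}

For a bounded real sequence $a=(a_k)$, the series $F_a=\sum_ka_ku_k$ converges uniformly. Let $x,y\in X$ and $t=d(x,y)$. By \textbf{(Gen1)}, the indices $k$ with $\rho_{k-1}\le t$ contribute at most $2t$ to $\sum_k|u_k(x)-u_k(y)|$.

Among the remaining indices at most one contributes. Indeed, suppose $\rho_{k-1}>t$ and $u_k(x)\ne u_k(y)$. Then one of $x,y$ lies in $U_{k-1}$, and \textbf{(Gen2)} gives $u_j(x)=u_j(y)$ for all $j<k$. So the whole sum is at most $12t$, and $F_a$ is Lipschitz.

\smallskip\noindent\texttt{Step 3: Too many independent functions.}

Let $x\in A'$. Take $w_k$ from \textbf{(Gen2)} and put $t_k=d(x,w_k)$. Since $u_k(w_k)\neq u_k(x)$,
\[
\rho_k\le t_k<2\sup|u_k|\le2^{1-k}\rho_{k-1}.
\]
The upper bound shows that $w_k\to x$ and that $u_j(w_k)=u_j(x)$ for $j<k$. The lower bound and \textbf{(Gen1)} give $\sum_{j>k}|u_j(w_k)-u_j(x)|\le2^{1-k}t_k$. Hence
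\[
|F_a(w_k)-F_a(x)|\ge\bigl(|a_k|-2^{1-k}\|a\|_\infty\bigr)t_k,
\]
and so
\begin{equation}\label{eq:indep}
\Lip F_a(x)\ge\limsup_k|a_k|\qquad\text{for all }x\in A'\text{ and all bounded }a.
\end{equation}

The sequences of period $N+1$ form a vector space $\mathcal P$ of dimension $N+1$. As $\mu(A')>0$, there is $x\in A'$ at which $F_a$ is differentiable with respect to $\varphi$ for all $a$ in a basis of $\mathcal P$. These $N+1$ derivatives lie in $\R^N$, so they are linearly dependent. Thus $\Lip F_a(x)=0$ for some nonzero $a\in\mathcal P$, contradicting \eqref{eq:indep}.
\end{proof}

\section{Differentiability of blow-ups}\label{sec:main}

\begin{thm}[Schioppa]\label{thm:main}
Let $(X,\mu)$ be a differentiability space. For almost every $x\in X$, every blow-up of $(X,\mu)$ at $x$ is a differentiability space.
\end{thm}

\begin{proof}
Suppose that $(Y,\nu,q)$ is a blow-up at $x$ which is doubling, with constant $C$, and is not a differentiability space. By Lemma~\ref{lem:doubling} and Theorem~\ref{thm:null}, it is enough to show that $x$ is bad. Fix $\eps\in(0,1)$. Put $\tau=\eps/4$, choose an integer $\ell\ge C/\tau$, and put $\delta=1/(2\ell)$. In the first three steps all balls are taken in $Y$.

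\smallskip\noindent\texttt{Step 1: A function violating the Lip-lip inequality.}

We find a Lipschitz function $f:Y\to\R$ and a Borel set $E$ of positive measure, all of whose points are density points of $E$, such that:
\begin{description}
\item[(F1)] $\lip f<\delta/2$ on $E$;
\item[(F2)] $f|_E$ is $2$-Lipschitz;
\item[(F3)] for each $y\in E$ there are $w\in E$ arbitrarily close to $y$ with $|f(y)-f(w)|>d(y,w)$.
\end{description}
By \textbf{(Keith)}, some Lipschitz $f$ has $\lip f<\frac\delta4\Lip f$ on a set of positive measure. After multiplying $f$ by a constant, we have $1<\Lip f<2$ on a subset $E$ of positive measure. This gives \textbf{(F1)}. The set $E$ is covered by the closed sets
\[
\{y:|f(z)-f(y)|\le2d(z,y)\text{ for all }z\in B(y,1/m)\},\qquad m\in\mathbb N.
\]
Shrink $E$ so that it lies in one of them and has diameter less than the corresponding $1/m$. This gives \textbf{(F2)}. Discard the null set of points of $E$ that are not density points. Since $\nu$ is doubling, each $y\in E$ now satisfies $\dist(z,E)=o(d(z,y))$ as $z\to y$. As $f$ is Lipschitz and $\Lip f(y)>1$, this gives \textbf{(F3)}.

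\smallskip\noindent\texttt{Step 2: Flat balls.}

The \textbf{shell} of a ball $\bar B(y,r)$ is the set $\{z:(1-\delta)r\le d(z,y)\le r\}$. Call the ball \textbf{flat} if $|f-f(y)|\le\delta r$ on it and its shell has measure at most $\tau\nu(\bar B(y,r))$.

Every $y\in E$ is the centre of flat balls of arbitrarily small radius. Indeed, by \textbf{(F1)} there are arbitrarily small $s$ with $|f-f(y)|\le\delta s/2$ on $B(y,s)$. The $\ell$ radii $r=(\frac12+k\delta)s$, $0\le k<\ell$, lie in $[s/2,s)$, so all of them satisfy the first requirement. Their shells are disjoint, so one of the shells has measure at most
\[
\ell^{-1}\nu(B(y,s))\le\tau\nu(B(y,s/2))\le\tau\nu(\bar B(y,r)).
\]

\smallskip\noindent\texttt{Step 3: One large flat ball and many small ones.}

Fix $y_0\in E$. Choose a flat ball $\bar B(y_0,R)$, of measure $M$ say, so small that $\nu(\bar B(y_0,R)\setminus E)<\tau M$. Then
\[
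\Omega=E\cap B(y_0,(1-\delta)R)
\]
contains a compact set $K$ with $\nu(K)>(1-2\tau)M$. By \textbf{(F3)}, the open sets $\{y:|f(y)-f(w)|>d(y,w)+3\eta\}$, with $w\in\Omega$ and $\eta>0$, cover $K$. So there are a finite set $W\subset\Omega$ and $\eta>0$ such that
\begin{equation}\label{eq:witness}
\text{each }y\in K\text{ has some }w\in W\text{ with }|f(y)-f(w)|>d(y,w)+3\eta.
\end{equation}

Since $\nu$ is doubling, Lemma~\ref{lem:vitali} applies to flat balls. It gives finitely many disjoint flat balls in $B(y_0,R)\setminus W$, with centres in $K$ and radii less than $\eta$, which cover $K\setminus W$ up to measure $\tau M$. Add the points of $W$ to this family as balls of radius $0$, and list the resulting disjoint family as $\bar B(y_i,r_i)$, $1\le i\le I$. Put
\[
P_i=\Omega\cap\bar B(y_i,(1-\delta)r_i),\qquad P=\bigcup\{P_i:1\le i\le I,\ y_i\in K\}.
\]
A point of $K\setminus P$ is either uncovered or in the shell of one of the small flat balls. These shells have total measure at most $\tau M$. Hence
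\begin{equation}\label{eq:mass}
\nu(P)\ge\nu(K)-2\tau M>(1-\eps)M.
\end{equation}

\smallskip\noindent\texttt{Step 4: The step function.}

We now work in the space $Z$ of Definition~\ref{def:blow}. Let $S=\bar B_Z(y_0,R)$, so that $\nu(S)=M$, and let $P_0=Z\setminus S$ (to be ignored if empty). Give the plateau $P_i$ the height
\[
h_i=f(y_i)-f(y_0),\qquad0\le i\le I.
\]
We claim that
\begin{equation}\label{eq:heights}
\dist(P_i,P_j)>0\quad\text{and}\quad|h_i-h_j|\le4\dist(P_i,P_j)\qquad(i\ne j).
\end{equation}
For $j=0$, flatness of the large ball gives $|h_i-h_0|\le\delta R\le\dist(P_i,P_0)$. For $i,j\ge1$, take $z\in P_i$ and $z'\in P_j$. The two balls are disjoint in $Y$, so $d(z,z')\ge\delta\max(r_i,r_j)$. This proves the first assertion, except when $P_i$ and $P_j$ are two distinct points of $W$, where it is clear. By flatness and \textbf{(F2)},
\[
|h_i-h_j|\le\delta r_i+|f(z)-f(z')|+\delta r_j\le4d(z,z'),
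\]
which proves the second.

Choose $\sigma\in(0,\eta)$ with $20\sigma\le\dist(P_i,P_j)$ for all $i\ne j$, and let $Q_i$ be the open $2\sigma$-neighbourhood of $P_i$ in $Z$. Then $\dist(Q_i,Q_j)\ge\frac45\dist(P_i,P_j)$; in particular $Q_i\subset S$ for $i\ge1$. By \eqref{eq:heights}, the function equal to $h_i$ on each $Q_i$ is $5$-Lipschitz. Extend it to a $5$-Lipschitz function $g:Z\to[-R,R]$. Let $G\subset S$ be the open $\sigma$-neighbourhood of $P$ in $Z$.

\smallskip\noindent\texttt{Step 5: Restricting to $X_n$.}

For large $n$, the triple $(S\cap X_n,\,G\cap X_n,\,g|_{X_n})$ is an $\eps$-tile in $(X_n,\mu_n)$. Conditions \textbf{(T1)} and \textbf{(T3)}, with $\rho=\sigma$, hold by construction. Condition \textbf{(T2)} follows from \eqref{eq:port}, because $\nu(G)>(1-\eps)\nu(S)$ by \eqref{eq:mass}.

For \textbf{(T4)}, use \textbf{(B1)} to take $n$ so large that each of the finitely many $w\in W$ has a point $w'\in X_n$ with $d(w,w')<\sigma$. Since $\{w\}$ is a plateau, $w'\in S$ and $g(w')=f(w)-f(y_0)$. Any $z\in G$ is within $\sigma$ of some $P_i$ with $i\ge1$ and $y_i\in K$, so that $g(z)=h_i$ and $d(z,y_i)<2\eta$. Choosing $w$ for $y_i$ by \eqref{eq:witness}, we get
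\[
|g(z)-g(w')|=|f(y_i)-f(w)|>d(y_i,w)+3\eta>d(z,w').
\]

It follows that the same two sets, with the function $\lambda_n^{-1}g|_{X_n}$, form an $\eps$-tile in $(X,\mu)$. Put $T=R+d(y_0,q)+1$. For large $n$ we have $S\subset\bar B_Z(x_n,T)$, and \eqref{eq:port} gives
\[
\liminf_n\frac{\mu_n(S)}{\mu_n(\bar B_Z(x_n,5T))}\ge\frac{\nu(G)}{\nu(\bar B_Z(q,6T))}>0.
\]
Also $\sup|g|\le T$. So for large $n$ these tiles satisfy \eqref{eq:bad} with $r=T/\lambda_n\to0$ and with $c>0$ independent of $n$. As $\eps$ was arbitrary, $x$ is bad.
\end{proof}

\begin{rem}
Theorem~5.1 of \cite{SchBlow} is phrased contrapositively: a complete doubling space that has, at almost every point, a blow-up which is not a differentiability space is not one itself. Theorem~\ref{thm:main} gives this conclusion as soon as such points have positive outer measure. The stability of the Lip-lip equality follows exactly as in \cite{SchBlow}, since $\Lip f=\lip f$ holds almost everywhere in every differentiability space \cite{SchDer}, and hence in the blow-ups of Theorem~\ref{thm:main}. That equality plays no part in the proof above.
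\end{rem}

\end{document}
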